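\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Af}{\mathscr{A}}
\newcommand{\Bg}{\mathfrak{B}}
\newcommand{\Fg}{\mathfrak{F}}
\newcommand{\Mg}{\mathfrak{M}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Mb}{\boldsymbol{M}}
\newcommand{\Lor}{\mathcal{L}^\uparrow_+}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FLoc}{\mathsf{FLoc}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kin}{\mathrm{kin}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rce}{rce}
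\DeclareMathOperator{\supp}{supp}

\title{Spin and statistics in curved spacetimes\\ from the stress-energy tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fewster showed that a locally covariant theory on framed spacetimes obeys the
spin-statistics connection in every spacetime if it is assumed to do so in
Minkowski space. We derive that assumption from the dynamics, in all dimensions
$n\ge3$. It suffices that, in the Minkowski vacuum representation, the relative
Cauchy evolution is generated by a tempered, strongly local stress-energy
tensor. No other field need exist, and no mass gap, particle interpretation or
modular covariance is assumed. The Bisognano--Wichmann property follows as well.
A locally covariant theory of integer-spin fermions shows that the hypothesis on
the stress-energy tensor cannot be omitted.
\end{abstract}

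\section{Introduction}

\begin{quotation}
\noindent\emph{It appears to be one of the few places in physics where there is
a rule which can be stated very simply, but for which no one has found a simple
and easy explanation.}\\ R.~P.~Feynman, in \cite{Feynman}.
\end{quotation}

Locality, Poincar\'e covariance and positivity of the energy do not by themselves
tie spin to statistics, as Streater's infinite-component fields show
\cite{Streater}. Each proof in Minkowski space therefore uses something more. The
Wightman proofs \cite{Burgoyne,LZ,SW} concern fields with finitely many
components. The proofs in \cite{Epstein,DHR,BE} concern massive particles of
finite degeneracy. Guido and Longo \cite{GL} and Kuckert \cite{Kuckert} assume
that the modular objects of wedge algebras act geometrically, as Bisognano and
Wichmann had found for Wightman fields \cite{BW}. That property has in turn been
derived from conformal covariance \cite{BGL}, from a complete particle
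interpretation \cite{Davidson,Mund,DM}, and from a condition on the Poincar\'e
representation satisfied by direct integrals of scalar representations
\cite{Morinelli}. The recent theorem of Morinelli, Neeb and \'Olafsson \cite{MNO}
derives it when the spectrum condition holds for a cone generating the whole
symmetry Lie algebra, which the forward light cone does not do for the Poincar\'e
algebra.

In curved spacetimes there are results for backgrounds with enough symmetry
\cite{GLRV}, and for theories specified by operator product expansions of
finite-component fields \cite{HW}. Verch \cite{Verch} treated general globally
hyperbolic spacetimes, for theories generated by a field that obeys the Wightman
axioms in Minkowski space. Fewster \cite{F15} (see also \cite{F16,F18}) removed
the reference to fields. Working with framed spacetimes, he constructed a global
gauge transformation that represents a $2\pi$ rotation of the frame. His main
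theorem says that, in four dimensions, \emph{if} this transformation grades
statistics in Minkowski space, then it does so in every spacetime.

This leaves the Minkowski connection as a hypothesis, to be checked by returning
to fields, particles or modular covariance. Yet a locally covariant theory
contains more than a Minkowski net. It also specifies the response to a change of
background, whose derivative is interpreted as the commutator with the
stress-energy tensor \cite{BFV}. Our main result, Theorem~\ref{thm:main}, shows
that this response determines the statistics. If it is generated in the vacuum
representation by a tempered, strongly local operator-valued distribution, then
any Bose--Fermi grading coincides locally with the $2\pi$ rotation, in every
spacetime of dimension $n\ge3$. The stress-energy tensor is even and need not
generate the theory, so no odd element is assumed to come from a field. To our
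knowledge the result is new in Minkowski space too, where it gives a new
sufficient condition for the Bisognano--Wichmann property.
Proposition~\ref{prop:example} shows that the axioms of \cite{F15}, even with a
vacuum of positive energy, do not suffice.

The proof has two main steps. (a) Independence of local frame rotations gives a
Ward identity: the stress-energy tensor generates the Poincar\'e action, including
the part of that action which rotates the frame. (b) The modular objects of a
wedge act geometrically on this one tensor, and the Ward identity forces them to
act geometrically on the whole Poincar\'e representation. We first recall the
framework and its rigidity, then carry out (a) and (b), and finally turn to spin
and statistics.

\section{Locally covariant QFT on framed spacetimes}\label{sec:frame}

We use the setting of \cite{F15}, in a fixed dimension $n\ge3$ and with signature
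$+-\cdots-$. The category $\Loc$ consists of oriented and time-oriented globally
hyperbolic spacetimes with finitely many components. Its morphisms are the
isometric embeddings that preserve both orientations and have causally convex
image. An object of $\FLoc$ is a manifold with a global coframe, $\Mb=(\Mc,e)$,
such that the metric $\eta_{\mu\nu}e^\mu e^\nu$ and the orientations defined by
$e$ give an object of $\Loc$. Its morphisms are the $\Loc$-morphisms with
$\psi^*e'=e$. A morphism is \emph{Cauchy} if its image contains a Cauchy surface.

A theory is a functor $\Af:\FLoc\to\Alg$ to the unital $*$-algebras (or
$C^*$-algebras) with injective unital $*$-homomorphisms. Its natural automorphisms
are the \emph{gauge transformations}. A \emph{region} $O$ is a nonempty open
causally convex set with finitely many components, and $\Af^\kin(\Mb;O)$ is the
image of $\Af(O,e)$ in $\Af(\Mb)$. We say that $a_1\in\Af(O_1,e)$ and
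$a_2\in\Af(O_2,e)$ \emph{match in} $\Mb$ if they have the same image in
$\Af(\Mb)$. Throughout, $\Af$ obeys the following three assumptions of
\cite{F15}.

\begin{description}
\item[A1] (Timeslice) $\Af$ maps Cauchy morphisms to isomorphisms.
\end{description}
Suppose that $e'$ agrees with $e$ on a future region $N^+$ and on a past region
$N^-$, each containing Cauchy surfaces for both coframes. The \emph{relative
Cauchy evolution} $\rce[e']$ is the automorphism of $\Af(\Mc,e)$ that sends the
image of $a\in\Af(N^+,e)$ to the image of the unique $b\in\Af(N^-,e)$ matching
$a$ in $(\Mc,e')$.

\begin{description}
\item[A2] (Independence of local frame rotations) $\rce[\tilde\Lambda e]=\id$ if
$\tilde\Lambda\in C^\infty(\Mc;\Lor)$ is trivial outside a time-compact set and
homotopically trivial among such maps.
\end{description}
Let $S$ lie in the universal cover of $\Lor$, with image $\Lambda_S\in\Lor$.
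Choose $\tilde\Lambda$ equal to $1$ on $N^-$ and to $\Lambda_S$ on $N^+$,
interpolating in the homotopy class $S$. Define
\[
\zeta(S)_{(\Mc,e)}:\Af(\Mc,e)\to\Af(\Mc,\Lambda_Se)
\]
by sending the image of $b\in\Af(N^-,e)$ to the image of the element of
$\Af(N^+,\Lambda_Se)$ that matches $b$ in $(\Mc,\tilde\Lambda e)$. By A2 this
isomorphism depends only on $S$ \cite{F15}.

\begin{description}
\item[A3] The $\zeta(S)$ are natural in $(\Mc,e)$, and
$\zeta(S')_{(\Mc,\Lambda_Se)}\,\zeta(S)_{(\Mc,e)}=\zeta(S'S)_{(\Mc,e)}$.
\end{description}
For additive theories A3 follows from A1 and A2 \cite[Thm.~11]{F18}.

Let $r(\theta)$ be the lifted group of rotations in the $(x^1,x^2)$-plane, and put
$z=r(2\pi)$. Then $\zeta(z)$ is a gauge transformation. For $n=4$ it is the
$\zeta(-1)$ of \cite{F15}.

Minkowski space is $\Mb_0=(\RR^n,dx)$. An element $g=(a,S)$ of the covering
Poincar\'e group gives a morphism $g:(\RR^n,\Lambda_S\,dx)\to\Mb_0$,
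$x\mapsto\Lambda_Sx+a$. By A3,
\begin{equation}\label{eq:alpha}
\alpha_g=\Af(g)\circ\zeta(S)_{\Mb_0}
\end{equation}
is a group action on $\Af(\Mb_0)$. It moves the kinematic algebras covariantly,
and $\alpha_z=\zeta(z)_{\Mb_0}$. An element of $\Af(\Mb_0)$ is \emph{local} if it
lies in the kinematic algebra of a double cone.

\section{Rigidity for framed spacetimes}

Call a spacetime or region \emph{elementary} if each of its components has Cauchy
surfaces diffeomorphic to $\RR^{n-1}$.

\begin{definition}[\cite{F15}]
A gauge transformation $\gamma$ with $\gamma^2=\id$ \emph{grades statistics} in
$\Mb$ if
\begin{equation}\label{eq:graded}
A_1A_2=(-1)^{\sigma_1\sigma_2}A_2A_1
\end{equation}
whenever $O_1,O_2$ are causally disjoint elementary regions,
$A_i\in\Af^\kin(\Mb;O_i)$ and $\gamma_{\Mb}A_i=(-1)^{\sigma_i}A_i$.
\end{definition}

The next lemma is the rigidity argument of \cite{F15}. The framed version is
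only sketched there, so we include a proof.

\begin{lem}\label{lem:rigid}
\textup{(a)} If $\gamma$ grades statistics in one nonempty spacetime, it does so
in all spacetimes.

\textup{(b)} Two gauge transformations that agree on the local elements of
$\Af(\Mb_0)$ agree on every elementary spacetime.
\end{lem}

\begin{proof}
We first show that any two connected elementary spacetimes are linked by a chain
of Cauchy morphisms of $\FLoc$. In $\Loc$, such a chain exists whenever the Cauchy
surfaces are oriented-diffeomorphic \cite[Prop.~2.4]{FV}. Here its members are
contractible, so they admit coframes. Each arrow lifts to $\FLoc$ if its domain is
given the pulled-back coframe. It remains to link $(\Mc,e)$ to
$(\Mc,\tilde\Lambda e)$ for contractible $\Mc$. Take a smooth homotopy
$\tilde\Lambda_u$ from $1$ to $\tilde\Lambda$, and a smooth $\chi:\Mc\to[0,1]$
that is $0$ before one Cauchy surface and $1$ after another. The coframe
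$p\mapsto\tilde\Lambda_{\chi(p)}(p)e$ equals $e$ in the past and $\tilde\Lambda e$
in the future, which gives the link. Disjoint unions of chains handle several
components.

(a) By injectivity and naturality, \eqref{eq:graded} holds for $O_1,O_2$ in $\Mb$
if and only if it holds in the spacetime $O_1\cup O_2$. A Cauchy morphism restricts
to a Cauchy morphism on each union of components, so A1 carries
\eqref{eq:graded} along a chain. Its validity therefore depends only on the
numbers of components of $O_1$ and $O_2$. All such numbers occur in any nonempty
spacetime: use Cauchy developments of small separated balls in a spacelike Cauchy
surface.

(b) Agreement passes along chains by A1, and to subspacetimes by injectivity.
Every elementary spacetime is linked to a finite union of causally disjoint
double cones in $\Mb_0$, and this union lies in one double cone.
\end{proof}

From now on $\gamma$ denotes a gauge transformation that grades statistics.

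\section{The stress-energy tensor}\label{sec:T}

In this section and the next, $O$ denotes a double cone in $\Mb_0$, and
$O^\perp=\RR^n\setminus(J^+(\overline O)\cup J^-(\overline O))$. A \emph{wedge} $W$
is a Poincar\'e image of $W_R=\{x^1>|x^0|\}$. The opposite wedge is $W'$, and
$W_L=W_R'$.

A \emph{deformation} is a smooth family of coframes $e_s$ on $\RR^n$, with
$e_0=dx$ and $e_s=dx$ outside a fixed compact set $C$. Its tangent
$k^\mu=k^\mu{}_\nu\,dx^\nu$ at $s=0$ is a real, smooth, compactly supported
$(1,1)$-tensor. We call such $k$ \emph{test tensors}, and write $g_*k$ for the
push-forward under an isometry.

For small $s$, all $e_s$-causal vectors obey $|\vec v|\le2|v^0|$, so
$(\RR^n,e_s)\in\FLoc$. Outside $C$ the causal structures agree, so $\rce[e_s]$ may
be computed using $N^\pm=\RR^n\setminus J^\mp(C)$. As in \cite{BFV,FV}, it has the
following properties.
\begin{description}
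\item[E1] It fixes $\Af^\kin(\Mb_0;O)$ pointwise if $C\subset O^\perp$, because
then $O\subset N^+\cap N^-$. In general it maps $\Af^\kin(\Mb_0;O)$ to local
elements, because the matching can be done inside a double cone containing
$O\cup C$.
\item[E2] It commutes with $\gamma$, and
$\alpha_g\rce[e_s]\alpha_g^{-1}=\rce[\Lambda_S(g^{-1})^*e_s]$. Both statements
follow from naturality and functoriality. The transformed deformation has tangent
$g_*k$.
\item[E3] It is trivial for $e_s=\psi_s^*dx$, where $\psi_s$ is the flow of a
compactly supported vector field $v$, because $\psi_s$ is an isomorphism onto
$\Mb_0$ fixing $N^\pm$ pointwise. By A2 it is also trivial for
$e_s=\exp(sX)\,dx$ with $X\in C_0^\infty(\RR^n;\mathfrak{so}(1,n-1))$.
\end{description}
The tangents in E3 are the tensors $k^\mu=dv^\mu$ and those with $k_{\mu\nu}$
antisymmetric. We call their sums \emph{pure gauge}.

\begin{definition}
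A \emph{vacuum representation} is a faithful unital $*$-representation of
$\Af(\Mb_0)$ by bounded operators on a Hilbert space $\HH$, in which $\alpha$ is
implemented by a strongly continuous unitary representation $U$ with the following
properties. The translations $U(a)=e^{iP\cdot a}$ have spectrum in the closed
forward cone $\overline V_+$. Their invariant vectors are the multiples of a
$U$-invariant unit vector $\Omega$, which is cyclic for the local elements.
\end{definition}

We identify $\Af(\Mb_0)$ with its image. Inner products are linear in the second
slot.

\begin{definition}\label{def:T}
A \emph{stress-energy tensor} in a vacuum representation consists of
\begin{itemize}
\item a unital $*$-algebra $\Bg$ of local elements, invariant under $\alpha$ and
$\gamma$, with $\DD=\Bg\Omega$ dense;
\item symmetric operators $T(k):\DD\to\HH$, linear in the test tensor $k$ and
normalized by $\ip{\Omega}{T(k)\Omega}=0$,
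\end{itemize}
such that the following hold.
\begin{description}
\item[T1] (Temperedness) For $\Psi\in\DD$, the map $k\mapsto T(k)\Psi$ is
continuous in the Schwartz topology.
\item[T2] (Generation) For every deformation with tangent $k$, and all $A\in\Bg$
and $\Phi\in\DD$,
\[
\frac{d}{ds}\Big|_{s=0}\ip{\Phi}{(\rce[e_s]A)\Omega}
=i\ip{\Phi}{[T(k),A]\Omega}.
\]
\item[T3] (Strong locality) If $k$ and $k'$ are supported in opposite wedges, the
von Neumann algebras generated by the closures $\overline T(k)$ and
$\overline T(k')$ commute.
\end{description}
\end{definition}

The algebra generated by a closed operator is the smallest von Neumann algebra
with which it is affiliated. Condition T2 is the characterization of the
stress-energy tensor proposed in \cite{BFV}. The model to keep in mind is the
Wick-ordered tensor of a free field, with $\Bg$ spanned by Weyl operators or by
monomials in a Dirac field. We do not require $T(k)$ to preserve $\DD$, to be
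essentially self-adjoint, or to obey energy bounds.

Fix such data, and write
\[
\tau(k)=T(k)\Omega,\qquad \Bg(O)=\Bg\cap\Af^\kin(\Mb_0;O),\qquad
\Bg(W)=\bigcup_{\overline O\subset W}\Bg(O).
\]
The union is directed, so $\Bg(W)$ is a $*$-algebra.

The grading is unitarily implemented, by a standard argument. Let $A$ be local,
odd and self-adjoint, with mutually spacelike translates $A_1,\dots,A_m$. Then
$(\sum A_i)^2=\sum A_i^2$, so
$m^2\ip{\Omega}{A\Omega}^2\le m\ip{\Omega}{A^2\Omega}$ for every $m$. Thus odd
local elements have zero vacuum expectation, and $\Gamma A\Omega=\gamma(A)\Omega$
defines a unitary involution that implements $\gamma$ on local elements.

\begin{lem}\label{lem:basic}
\textup{(a)} $U(g)T(k)U(g)^*=T(g_*k)$ and $\Gamma T(k)\Gamma=T(k)$.

\textup{(b)} $T(k)=0$ if $k$ is pure gauge.

\textup{(c)} $T(k)$ commutes on $\DD$ with $\Bg(O)$ if $\supp k\subset O^\perp$.
\end{lem}

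\begin{proof}
At most one normalized symmetric operator satisfies T2 for a given deformation.
Indeed, the difference $R$ of two such operators obeys $RA\Omega=AR\Omega$, so
\[
\ip{R\Omega}{U(x)A\Omega}=\ip{A^*\Omega}{U(-x)R\Omega}\qquad(A\in\Bg).
\]
The two sides have spectrum in $\overline V_+$ and $-\overline V_+$ respectively,
so both are constant. Hence $R\Omega\in\CC\Omega$, and the normalization gives
$R=0$. Parts (a) and (b) now follow from E1--E3.

For (c), take $e_s=dx+sk$ and $B\in\Bg(O)$. By E1,
$\rce[e_s](BA)=B\rce[e_s]A$. Differentiating with T2 gives
$T(k)BA\Omega=BT(k)A\Omega$.
\end{proof}

We next define the charges of such tensors. A \emph{current localized in} $O$ is a
scalar- or $\HH$-valued distribution $c$ on test tensors that vanishes on pure
gauge tensors and on those supported in $O^\perp$. For a Killing field $\xi$, set
\begin{equation}\label{eq:charge}
q_\xi(c)=c(\kappa\,\xi\otimes d\chi).
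\end{equation}
Here $\chi$ is a smooth function of $x^0$, equal to $0$ at early times and $1$ at
late times, and $\kappa\in C_0^\infty(\RR^n)$ equals $1$ near the compact set
$\supp d\chi\setminus O^\perp$.

The choice of $\kappa$ is clearly immaterial. So is that of $\chi$. Indeed, let
$f(x^0)$ have compact support in time, and let $\kappa=1$ near
$\supp f\setminus O^\perp$. Then $c$ annihilates each term on the right of
\[
\kappa\,\xi^\mu df=d(\kappa f\xi^\mu)-\kappa f\,d\xi^\mu-f\xi^\mu d\kappa .
\]
Let $j=\mathrm{diag}(-1,-1,1,\dots,1)$. Transforming the test tensor in
\eqref{eq:charge} gives
\begin{equation}\label{eq:qcov}
q_\xi(c\circ j_*)=-q_{j_*\xi}(c),\qquad
q_\xi(c\circ\partial_\mu)=q_{\partial_\mu\xi}(c).
\end{equation}
The sign arises because $\chi\circ j$ runs from $1$ to $0$. The second formula is
the derivative of $q_\xi(c\circ a_*)=q_{a_*\xi}(c)$ with respect to the
translation $a$.

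Let $g_s$ be the one-parameter subgroup generated by $\xi$, and write
$U(g_s)=e^{isK_\xi}$. For $A\in\Bg(O)$, Lemma~\ref{lem:basic} shows that
$c_A(k)=[T(k),A]\Omega$ is a current localized in $O$.

\begin{prop}[Ward identity]\label{prop:ward}
$\DD$ is a core for $K_\xi$, and $K_\xi A\Omega=q_\xi(c_A)$ for all $A\in\Bg$.
\end{prop}

\begin{proof}
Let $A\in\Bg(O)$ be the image of $a\in\Af(O,dx)$. We construct a deformation with
$\rce[e_s]A=\alpha_{g_s}A$. Let $X$ be the linear part of $\xi$, and let $S_s$ be
the lift of $e^{sX}$.

Put $t=x^0+\text{const}$, chosen so that $t>3$ on $\overline O$, and let
$u=t+\frac13\sqrt{1+|\vec x|^2}$. For any deformation and small $s$, the function
$u$ increases along future-directed causal curves, and its level sets are Cauchy
surfaces. Put $N^-=\{u<-3\}$, and choose $N=\{u<u_0\}$ containing $\overline O$.
The set $C_0=\overline N\cap\{t\ge-2\}$ is compact.

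Take $\chi=0$ for $t\le-1$ and $\chi=1$ for $t\ge1$. Take
$\kappa\in C_0^\infty(\{|t|<3\})$ equal to $1$ on $N\cap\{|t|\le2\}$, and
$\kappa'\in C_0^\infty(\RR^n)$ equal to $1$ near $C_0\cup\supp\kappa$. Let $\psi_s$
be the flow of $\kappa'\chi\xi$, and set
\[
\tilde\Lambda_s=e^{s\chi X},\qquad
e_s=dx+\kappa\,\big(\tilde\Lambda_s^{-1}\psi_s^*dx-dx\big).
\]
The tangent of this deformation is
$\kappa\,(d(\chi\xi^\mu)-\chi\,d\xi^\mu)=\kappa\,\xi^\mu d\chi$. It is admissible
in \eqref{eq:charge}, since $J^-(\overline O)\subset N$. For small $s$ we have
$\psi_s=\id$ on $\{t\le-1\}$ and $\psi_s=g_s$ near $N\cap\{t\ge2\}$. Therefore
$\tilde\Lambda_se_s=\psi_s^*dx$ on all of $N$, and
\[
\psi_s:(N,\tilde\Lambda_se_s)\to\Mb_0
\]
is a morphism. It restricts to the inclusion on $N^-$ and to $g_s$ on $O$.

Let $b\in\Af(N^-,dx)$ match $a$ in $(\RR^n,e_s)$. The image of $b$ in
$\Af(\Mb_0)$ is then $\rce[e_s]A$. Apply $\zeta(S_s)_{(\RR^n,e_s)}$ to the common
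image of $a$ and $b$, and compute the result in two ways. By naturality it is the
image of $\zeta(S_s)a\in\Af(O,e^{sX}dx)$. By definition it is the image of the
element of $\Af(\{t>3\},e^{sX}dx)$ that matches $b$ in
$(\RR^n,\tilde\Lambda_se_s)$. Injectivity shows that $b$ and $\zeta(S_s)a$ match
in $(\RR^n,\tilde\Lambda_se_s)$, and hence in $(N,\tilde\Lambda_se_s)$. Applying
$\Af(\psi_s)$ and using \eqref{eq:alpha}, we obtain $\rce[e_s]A=\alpha_{g_s}A$.

By T2, the derivative of $\ip{\Phi}{U(g_s)A\Omega}$ at $s=0$ is
$i\ip{\Phi}{q_\xi(c_A)}$ for all $\Phi\in\DD$. Since $\DD$ is $U$-invariant, this
integrates to
\[
U(g_s)A\Omega-A\Omega=i\int_0^sU(g_{s'})\,q_\xi(c_A)\,ds' ,
\]
which proves the formula. Finally, a dense invariant subspace of the domain of a
generator is a core.
\end{proof}

\section{A modular argument}\label{sec:mod}

We use the following form of the Reeh--Schlieder argument. A tempered distribution
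with spectrum in $\overline V_+$ that vanishes on a nonempty open set is zero
\cite[Ch.~2]{SW}. Any bounded set is moved into a given wedge by an open set of
translations. Hence $\Bg(W)\Omega$ is dense in $\HH$. Likewise, the vectors
$\tau(k)$ with $\supp k\subset W$ are total in the closed complex span $\HH_T$ of
all the $\tau(k)$.

Let $\Mg(W)$ be the von Neumann algebra generated by $\Bg(W)$ and by the
$\overline T(k)$ with $\supp k\subset W$. These algebras are isotonous,
$U$-covariant and $\Gamma$-invariant. By Lemma~\ref{lem:basic} and T3,
\begin{equation}\label{eq:affil}
\overline T(k)\text{ is affiliated with }\Mg(W)'\text{ if }\supp k\subset W'.
\end{equation}
Put $V=(1+i\Gamma)/(1+i)$. Conjugation by $V$ fixes even operators and sends an odd
$B$ to $i\Gamma B$. Checking on generators, we find
\begin{equation}\label{eq:twisted}
V\Mg(W')V^*\subset\Mg(W)' .
\end{equation}
So $\Mg(W)$ and $\Mg(W')$ graded-commute, and $\Omega$ is cyclic and separating for
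each of them.

Let $\Ss=J\Delta^{1/2}$ be the Tomita operator of $\Mg=\Mg(W_R)$ and $\Omega$. Let
$\beta(t)$ be the boosts of the $(x^0,x^1)$-plane that scale $(1,1,0,\dots,0)$ by
$e^t$, and write $U(\beta(t))=e^{itK}$. These unitaries normalize $\Mg$ and fix
$\Omega$, so they commute with $\Delta$ and $J$. In particular $JKJ=-K$.

The translations obey the spectrum condition, and those in $\overline{W_R}$ map
$\Mg$ into itself. Under these hypotheses, Borchers' theorem \cite{Borchers} states
that
\begin{equation}\label{eq:borchers}
\Delta^{it}U(a)\Delta^{-it}=U(\beta(-2\pi t)a),\qquad JU(a)J=U(ja).
\end{equation}
Define the positive injective operator $Q=\Delta e^{2\pi K}$ by the joint
functional calculus. The unitaries $Q^{it}$, which are studied in
\cite{Morinelli}, normalize $\Mg$, fix $\Omega$ and commute with translations. The
Bisognano--Wichmann property is the statement $Q=1$.

To treat $Q$ and $J$ together, let
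\[
(Y,y)\quad\text{stand for either}\quad(Q^{it},\id)\quad\text{or}\quad(J,j).
\]
In both cases $Y\Omega=\Omega$ and $YU(a)=U(ya)Y$. Our aim is to extend this last
relation from translations to the whole group.

\begin{lem}\label{lem:tau}
$Y\tau(k)=\tau(y_*k)$ for every test tensor $k$.
\end{lem}

\begin{proof}
By translating, we may assume $\supp k\subset W_R$. Since $\overline T(k)$ is
symmetric and affiliated with $\Mg$, we have
$\ip{\tau(k)}{B\Omega}=\ip{B^*\Omega}{\tau(k)}$ for $B\in\Mg'$. The same reasoning
applies to $j_*k$, with $\Mg$ and $\Mg'$ exchanged, by \eqref{eq:affil}. Thus
\begin{equation}\label{eq:fixed}
\Ss\,\tau(k)=\tau(k),\qquad \Ss^*\tau(j_*k)=\tau(j_*k).
\end{equation}

Next we continue the boosts analytically, as in \cite{BW}. Put
$\hat k(p)=\int k(x)e^{ip\cdot x}d^nx$. By the Bochner--Schwartz theorem there is a
positive matrix-valued measure $w$ of polynomial growth, supported in
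$\overline V_+$, such that
\begin{equation}\label{eq:twopoint}
\ip{\tau(k)}{f(P)\tau(k')}=\int f(p)\,\hat k(p)^*\,dw(p)\,\hat k'(p)
\end{equation}
for bounded Borel $f$. So $\hat k\mapsto\tau(k)$ extends to a bounded complex-linear
map on the tensor-valued space $L^2(\operatorname{tr}w)$. The Fourier transform of
$\beta(t)_*k$ is
\[
\int\beta(t)\,k(x)\,\beta(-t)\;e^{ip\cdot\beta(t)x}\,d^nx .
\]
For $0\le\operatorname{Im}t\le\pi$ and $x\in W_R$ we have
$\operatorname{Im}\beta(t)x\in\overline V_+$. The exponential then has modulus at
most $1$ for $p\in\overline V_+$, and integration by parts gives rapid decrease in
$p$, locally uniformly in $t$. Hence $e^{itK}\tau(k)$ extends continuously to this
strip and holomorphically to its interior. Since $\beta(i\pi)=j$, its value at
$i\pi$ is $\tau(j_*k)$.

Let $E$ be the spectral projection of $K$ for $[-m,m]$. It commutes with $J$ and
$\Delta$. Put $\phi=E\tau(k)$. Uniqueness of analytic continuation gives
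$e^{-\pi K}\phi=E\tau(j_*k)$. Using first the second and then the first equation
of \eqref{eq:fixed},
\[
\Delta^{-1/2}e^{-\pi K}\phi=Je^{-\pi K}\phi=e^{\pi K}J\phi
=e^{\pi K}\Delta^{1/2}\phi .
\]
This says $Q^{-1/2}\phi=Q^{1/2}\phi$, so $Q\phi=\phi$. It follows that
$J\phi=\Delta^{1/2}\phi=e^{-\pi K}\phi=E\tau(j_*k)$. Now let $m\to\infty$.
\end{proof}

\begin{lem}\label{lem:op}
For every test tensor $k$ and every $\Psi\in\DD$, the vector $Y\Psi$ lies in the
domain of $\overline T(y_*k)$, and $\overline T(y_*k)Y\Psi=YT(k)\Psi$.
\end{lem}

\begin{proof}
We first show that $\Bg(W_R)\Omega$ is a core for $\overline T(k)$. Suppose that
$(\Phi,\Phi')\in\HH\oplus\HH$ is orthogonal to the graph of $T(k)$ over
$\Bg(W_R)\Omega$. For $A\in\Bg$, the function
\[
F(x)=\ip{\Phi}{U(x)A\Omega}+\ip{\Phi'}{T(k)U(x)A\Omega}
\]
then vanishes on an open set. By T1 and covariance, $x\mapsto T(k)U(x)A\Omega$ is
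continuous and polynomially bounded in norm. Its inner product with any vector of
$\DD$ has spectrum in $\overline V_+$, because $T(k)$ is symmetric. By density and
the polynomial bound, the same holds for its inner product with $\Phi'$. Hence
$F=0$. Taking $x=0$ shows that $(\Phi,\Phi')$ is orthogonal to the whole graph.

By translating, we may assume $\supp k\subset W_L$. By the core property, it
suffices to take $\Psi=A\Omega$ with $A\in\Bg(W_R)$, so that
$T(k)\Psi=A\tau(k)$. Put $C=YAY^{-1}$. If $Y=Q^{it}$, then $C\in\Mg$ and
$\overline T(y_*k)$ is affiliated with $\Mg'$. If $Y=J$, then $C\in\Mg'$ and
$\overline T(y_*k)$ is affiliated with $\Mg$. In both cases $Y\Psi=C\Omega$ lies in
the domain, and Lemma~\ref{lem:tau} gives
\[
\overline T(y_*k)C\Omega=C\tau(y_*k)=YA\tau(k). \qedhere
\]
\end{proof}

We would like to integrate Lemma~\ref{lem:op} to a statement about the generators
$K_\xi$. The Ward identity controls only commutators, and the vectors
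$\tau(\kappa\,\xi\otimes d\chi)$ need not stay bounded as the cutoff is removed.
The next lemma deals with the resulting error terms. Like Goldstone's theorem
\cite{ES}, it reduces the question to the massless part of the spectrum.

\begin{lem}\label{lem:nocharge}
Let $\ell:\HH\to\CC$ be continuous and real-linear, and suppose that
$\ell(\tau(k))=0$ whenever $\supp k\subset O^\perp$. Then $q_\xi(\ell\circ\tau)=0$
for every Killing field $\xi$.
\end{lem}

\begin{proof}
\emph{Localization.} For a bounded real Borel function $f$, put
$c_f(k)=\ell(f(P^2)\tau(k))$. We claim that $c_f$ is a current localized in $O$.

Let $\supp k\subset W_R$ and $\phi=f(P^2)\tau(k)\in\HH_T$. By \eqref{eq:borchers},
$f(P^2)$ commutes with $\Delta$ and $J$, so $\Ss\phi=\phi$. Consider the complex
span of the $\tau(k')$ with $\supp k'\subset W_R$. It is dense in $\HH_T$, lies in
the domain of $\Delta^{1/2}$, and is $\Delta^{it}$-invariant by
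Lemma~\ref{lem:tau}. It is therefore a core for $\Delta^{1/2}$ on $\HH_T$. Choose
$\phi_m=\tau(k_m)+i\tau(k_m')$ in this span converging to $\phi$ in graph norm.
Then $\tau(k_m)=\frac12(\phi_m+\Ss\phi_m)\to\phi$.

By covariance, the same approximation is possible in any wedge. So $c_f$ vanishes
on every wedge contained in $O^\perp$. These wedges cover $O^\perp$, which proves
the claim.

\emph{Positive mass.} Let $f$ be the indicator function of $[\epsilon,\infty)$,
with $\epsilon>0$, and put $h(\lambda)=f(\lambda)/\lambda$. Since
$\tau(\Box k)=-P^2\tau(k)$, we have $c_f=-c_h\circ\Box$. Killing fields are affine,
so \eqref{eq:qcov} gives $q_\xi(c_f)=0$. Letting $\epsilon\to0$ with the test
tensor in \eqref{eq:charge} fixed, we obtain $q_\xi(\ell\circ\tau)=q_\xi(c_0)$,
where $c_0$ corresponds to the indicator function of $\{0\}$.

\emph{Zero mass.} The point $p=0$ does not contribute to \eqref{eq:twopoint},
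because $\tau(k)\perp\Omega$. The rest of the forward light cone is a single
Lorentz orbit. There the covariant measure $w$ has a smooth covariant density $w_p$
with respect to the invariant measure. Each $w_p$ is a positive semidefinite form on
complex rank-two tensors, invariant under the stabilizer of $p$. By
Lemma~\ref{lem:basic}(b), its null space contains the antisymmetric tensors and all
tensors $v_\mu p_\nu$.

The null rotations fixing $p$ act on the quotient by this null space both
unitarily and unipotently, hence trivially. So a linear functional on the quotient
is a symmetric tensor $b^{\mu\nu}$ with $b^{\mu\nu}p_\nu=0$ that is invariant under
null rotations. Complete $p$ to a basis of $p^\perp$ by orthonormal spacelike
vectors $v_i$, and write
\[
b=b_0\,p\otimes p+\sum_ib_i\,(p\otimes v_i+v_i\otimes p)
+\sum_{i,l}b_{il}\,v_i\otimes v_l .
\]
The null rotations have generators $X_i$ with $X_ip=0$ and $X_iv_l=\delta_{il}p$.
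Thus $X_ib=0$ forces $b_i=b_{il}=0$. Consequently $w_p$ depends on $\hat k$ only
through $p^\mu p^\nu\hat k_{\mu\nu}$, and
\[
c_0(k)=0\quad\text{whenever}\quad\partial^\mu\partial^\nu k_{\mu\nu}=0 .
\]

Write $c_0(k)=\int c^{\mu\nu}k_{\mu\nu}$. Taking
$k_{\mu\nu}=\partial^\rho h_{\rho\mu\nu}$, with $h_{\rho\mu\nu}$ antisymmetric in
$\rho$ and $\mu$, gives $\partial^\rho c^{\mu\nu}=\partial^\mu c^{\rho\nu}$. Since
$c^{\mu\nu}$ is symmetric, two applications of the Poincar\'e lemma give
$c^{\mu\nu}=\partial^\mu\partial^\nu u$ for a distribution $u$. The set $O^\perp$
is connected because $n\ge3$. After subtracting an affine function, we may
therefore assume that $u=0$ there. Conservation of $c^{\mu\nu}$ makes $\Box u$
constant, hence zero. It follows that
\[
\xi_\mu c^{\mu\nu}=\partial_\mu F^{\mu\nu},\qquad
F^{\mu\nu}=\xi^\mu\partial^\nu u-\xi^\nu\partial^\mu u+u\,\partial^\mu\xi^\nu .
\]
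The tensor $F$ is antisymmetric and vanishes on $O^\perp$, so
\[
q_\xi(c_0)=-\int F^{\mu\nu}\big(\partial_\mu\kappa\,\partial_\nu\chi
+\kappa\,\partial_\mu\partial_\nu\chi\big)=0 . \qedhere
\]
\end{proof}

\begin{thm}\label{thm:geometric}
The unitaries $Q^{it}$ commute with $U$, and $Je^{isK_{j_*\xi}}J=e^{isK_\xi}$ for
every Killing field $\xi$.
\end{thm}

\begin{proof}
Let $A,B\in\Bg(O)$, where $O$ is enlarged so that $jO=O$, and put $C=YBY^{-1}$. By
the definition of $c_A$ and by Lemmas~\ref{lem:tau} and~\ref{lem:op},
\[
T(k)A\Omega=c_A(k)+A\tau(k),\qquad
\overline T(k)C\Omega=Yc_B(y_*k)+C\tau(k).
\]
Since $\overline T(k)$ is symmetric,
\[
\ip{c_A(k)}{YB\Omega}-\ip{A\Omega}{Yc_B(y_*k)}
=\ip{C^*A\Omega}{\tau(k)}-\ip{\tau(k)}{A^*C\Omega}.
\]
The left side vanishes for $\supp k\subset O^\perp$. The right side has the form
$\ell(\tau(k))$. By Lemma~\ref{lem:nocharge}, the charges of both sides vanish.
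Proposition~\ref{prop:ward} and \eqref{eq:qcov} then give
\[
\ip{K_\xi A\Omega}{YB\Omega}=\pm\ip{A\Omega}{YK_{y_*\xi}B\Omega},
\]
with the upper sign for $Y=Q^{it}$ and the lower sign for $Y=J$. As $\DD$ is a core
for both self-adjoint generators, $YK_{y_*\xi}Y^{-1}=\pm K_\xi$. Exponentiating,
and recalling that $J$ is antilinear, proves both statements.
\end{proof}

\section{Spin and statistics in three or more dimensions}

We can now prove the main theorem. Write $\Fg(W)$ for the von Neumann algebra
generated by the $\Af^\kin(\Mb_0;O)$, where $O$ runs over the double cones with
closure in $W$.

\begin{thm}\label{thm:main}
Let $n\ge3$, and let $\Af:\FLoc\to\Alg$ obey \textup{A1--A3}. Suppose that
$\gamma$ grades statistics in one nonempty spacetime, and that $\Af$ has a vacuum
representation with a stress-energy tensor in the sense of
Definition~\ref{def:T}.
\begin{enumerate}
\item[\textup{(a)}] $\gamma=\zeta(z)$ on every elementary spacetime. Consequently
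the spin-statistics connection holds in every framed spacetime: \eqref{eq:graded}
is valid with the degrees defined by the $2\pi$ rotation $\zeta(z)$.
\item[\textup{(b)}] The modular operator of $\Fg(W_R)$ and $\Omega$ is
$e^{-2\pi K}$, and $\Fg(W)'=V\Fg(W')V^*$ for every wedge $W$.
\item[\textup{(c)}] If each $\Af(\Mb)$ is generated by the kinematic algebras of
elementary regions, then $\gamma=\zeta(z)$ on all spacetimes, and
\eqref{eq:graded} holds for causally disjoint regions of any topology.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:rigid}(a), $\gamma$ grades statistics in all spacetimes, so
Sections~\ref{sec:T} and~\ref{sec:mod} apply. Following the idea of
\cite{GL,Kuckert} (see also \cite{Morinelli}), we compare the modular objects of
opposite wedges by means of a rotation.

The unitary $R=U(r(\pi))$ carries $\Mg(W_R)$ to $\Mg(W_L)$, and $RKR^*=-K$. By
Theorem~\ref{thm:geometric}, $RQR^*=Q$ and $JRJ=R^*$. The Tomita operators of the
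two wedges are therefore
\[
\Ss=J\,(Qe^{-2\pi K})^{1/2},\qquad
\Ss_L=R\,\Ss R^*=J\,U(z)^*(Qe^{2\pi K})^{1/2}.
\]
For $A\in\Mg(W_R)$ and $B\in\Mg(W_L)$, graded commutativity and
$\Gamma\Omega=\Omega$ give
$\ip{A^*\Omega}{B^*\Omega}=\ip{B\Omega}{\Gamma A\Omega}$. Taking closures,
\[
\ip{\Ss\phi}{\Ss_L\psi}=\ip{\psi}{\Gamma\phi}
\]
for all $\phi$ and $\psi$ in the respective domains. Take $\phi$ and $\psi$ with
bounded joint spectrum for $K$ and $\log Q$. Since $U(z)$ commutes with $K$ and
$Q$, the left side equals $\ip{\psi}{U(z)Q\phi}$. These vectors form a core for
$Q$, so $Q=U(z)^*\Gamma$. The operator $Q$ is thus both positive and unitary, and
we conclude that
\[
Q=1,\qquad\Gamma=U(z).
\]

(a) The representation is faithful, so $\gamma$ agrees with
$\alpha_z=\zeta(z)_{\Mb_0}$ on local elements. Now apply
Lemma~\ref{lem:rigid}(b).

(b) We have $\Delta=e^{-2\pi K}$. By Takesaki's theorem \cite{Takesaki}, a von
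Neumann subalgebra that is invariant under the modular group and has $\Omega$ as a
cyclic vector is the whole algebra. This gives $\Bg(W)''=\Mg(W)$, and equality in
\eqref{eq:twisted}. Hence
\[
\Mg(W)\subset\Fg(W)\subset\big(V\Bg(W')V^*\big)'=\Mg(W).
\]

(c) The two gauge transformations agree on generators by (a). The kinematic algebra
of any region is generated by homogeneous elements belonging to elementary
subregions, and graded commutativity passes from generators to the algebras they
generate.
\end{proof}

Condition T3 has a familiar reformulation. Suppose that T1 and T2 hold, and that
the algebras $\Bg(W)''$ obey twisted wedge duality. For $\supp k\subset W$,
Lemma~\ref{lem:basic} shows that $\overline T(k)$ commutes with $V\Bg(W')V^*$, so it
is affiliated with $\Bg(W)''$. For $\supp k'\subset W'$, the operator
$\overline T(k')$ is affiliated with $\Bg(W)'$, and T3 follows. The proof of (b)
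gives the converse. Given the other hypotheses, T3 is therefore equivalent to
twisted wedge duality for these algebras.

It remains to see that the stress-energy tensor is needed. We do so by extending
Streater's idea \cite{Streater} to all framed spacetimes.

\begin{prop}\label{prop:example}
For $n=4$ there is a theory that obeys \textup{A1--A3}, has a vacuum
representation, and has statistics graded by some $\gamma$, but in which
$\zeta(z)$ does not grade statistics.
\end{prop}

\begin{proof}
Consider the smooth functions on $\CC^2\setminus\{0\}$ with
$f(\lambda v)=\operatorname{sgn}(\lambda)|\lambda|^{-2}f(v)$ for real
$\lambda\ne0$. Identify them with the odd functions on $S^3$. The group
$\mathrm{SL}(2,\CC)$ acts on them by $\nu(S)f=f\circ S^{-1}$. This action is
unitary for the norm of $L^2(S^3)$, because $|f|^2$ is homogeneous of degree $-4$
and $S$ preserves Lebesgue measure. Also $\nu(-1)=-1$. Let $\rho$ be the tensor
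product of $\nu$ with the Dirac representation. Then $\rho(-1)=1$, so $\rho$ is a
representation of $\Lor$.

On $(\Mc,e)$, let $\omega$ be the Levi-Civita connection form and put
$\nabla=d+d\rho(\omega)$. With Dirac matrices $\mathsf c^a$, consider
\begin{equation}\label{eq:dirac}
i\,\mathsf c^a\nabla_a\psi=\psi,\qquad
\psi:\Mc\times S^3\to\CC^4\ \text{smooth and odd on }S^3 .
\end{equation}
The principal part of $\nabla_a$ is a vector field $\hat e_a$ on $\Mc\times S^3$
that projects to the frame vector $e_a$. Give $\Mc\times S^3$ the Lorentzian metric
in which the $\hat e_a$ are orthonormal and orthogonal to the fibres, and the fibres
are spacelike and round. Causal curves project to causal curves, and their speed
along the fibre is bounded by their $e^0$-component. Since $S^3$ is compact, the
preimage of a Cauchy surface is a Cauchy surface.

The operator $\mathsf c^0\mathsf c^a\nabla_a$ has Hermitian principal symbol, which
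is positive definite on future-directed timelike covectors. So \eqref{eq:dirac} is a
symmetric hyperbolic system. Such systems have a well-posed smooth Cauchy problem
with causal propagation \cite[\S5]{Baer}. Oddness is preserved, since the operator
commutes with the antipodal map. By unitarity of $\nu$, the Dirac current
integrated over $S^3$ is conserved on $\Mc$. It therefore defines a positive inner
product on the solutions with compactly supported Cauchy data.

Let $\Af(\Mc,e)$ be the CAR $*$-algebra of this pre-Hilbert space, with morphisms
induced by extension of solutions. Well-posedness gives A1. Solutions coming from
causally disjoint regions are orthogonal, so the automorphism $\gamma$ induced by
$\psi\mapsto-\psi$ grades statistics.

For any smooth $\tilde\Lambda:\Mc\to\Lor$, the map
$\psi\mapsto\rho(\tilde\Lambda)\psi$ takes solutions for $e$ unitarily to solutions
for $\tilde\Lambda e$. This gives A2 and shows that $\zeta(S)$ is induced by
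$\rho(S)$. Thus A3 holds, and $\zeta(z)=\id$. The identity does not grade
statistics, since spacelike separated generators anticommute and have nonzero
product.

On $\Mb_0$ we have $\omega=0$. The theory is then the free Dirac field with the
space of $\nu$ as its multiplicity space, and $\alpha$ is the usual Poincar\'e
action combined with $\nu$. Its Fock representation is a vacuum representation.
\end{proof}

By Theorem~\ref{thm:main}, this theory has no stress-energy tensor in the sense of
Definition~\ref{def:T}.

\section{Summary and Outlook}

The theorem of \cite{F15} transports the spin-statistics connection from Minkowski
space to curved spacetimes. We have shown that local covariance also supplies the
connection in Minkowski space, once the response to a change of coframe is
generated by a tempered, strongly local operator. The same relative Cauchy evolution
defines both the $2\pi$ rotation and the stress-energy tensor, and the Ward identity
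relates the two. This is why regularity of one even field controls the statistics of
the whole theory.

Several questions remain open. We have assumed the Bose--Fermi alternative and
determined which alternative occurs. In three dimensions this forces
$\zeta(z)^2=\id$ on elementary spacetimes, but it says nothing about braid
statistics of charges that cannot be compactly localized. The proof still uses a
Minkowski vacuum, although it invokes no earlier spin-statistics theorem. Finally,
we do not know whether T3 follows from T1 and T2, or whether a phase space condition
such as the split property could replace the stress-energy tensor.

\end{document}
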